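\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Zk}{\mathbb Z^k}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\Ci}{C^\infty}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Resonance-free Anosov $\Z^k$ actions]
{A short proof of the classification of resonance-free Anosov $\Z^k$ actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalinin and Sadovskaya showed that a totally nonsymplectic, resonance-free
action of $\Zk$ by Anosov diffeomorphisms, uniformly quasiconformal on its coarse
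Lyapunov distributions, has a finite cover smoothly conjugate to an affine action on
a torus. We give a short proof which relies only on textbook results. The torus is
built from a continuous invariant connection, and higher regularity is
postponed until linear coordinates are available. The transitivity assumption of the
original theorem is not needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the smooth classification of Anosov actions of $\Zk$, $k\ge2$.
A conjecture of Katok and Spatzier predicts that such an action, unless it has a
rank one factor, is smoothly conjugate up to finite covers to an affine action on a
nilmanifold. When the underlying manifold is a nilmanifold this was proved by Rodriguez
Hertz and Wang \cite{RHW}, following Fisher, Kalinin, and Spatzier \cite{FKS}. On a
general manifold the algebraic model has to be extracted from the dynamics, and the
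conjecture remains open (see \cite{DZ}).

Kalinin and Spatzier \cite{KaSp} constructed the model for certain actions of rank at
least three with one-dimensional coarse Lyapunov distributions. Kalinin and Sadovskaya
\cite{KS1,KS2} reached rank two and allowed distributions of higher dimension on which
the action is uniformly quasiconformal. Further classification results were obtained in
\cite{DX,SV,DSVX}. Our purpose is to give an elementary proof of the main theorem of
\cite{KS2}, in the following form. The terminology is explained in
Section~\ref{preliminaries}.

\begin{theorem}\label{main}
Let $\M$ be a closed connected manifold of dimension $d$, and let $\alpha$ be a $\Ci$
action of $\,\Zk$, $k\ge 2$, on $\M$ with the following properties.
\begin{enumerate}
\item Every nonzero element of $\,\Zk$ acts as an Anosov diffeomorphism.
\item The action is uniformly quasiconformal on its coarse Lyapunov distributions.
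\item The action is totally nonsymplectic (TNS): no two Lyapunov functionals are
negatively proportional.
\item The difference of two distinct Lyapunov functionals is never proportional to a
Lyapunov functional.
\end{enumerate}
Then there is a finite regular $\Ci$ covering $h:\T^d\to\M$ whose deck transformations
are affine and under which every element of $\alpha$ lifts to an affine automorphism
of $\,\T^d$. In particular, a finite cover of $\alpha$ is $\Ci$ conjugate to an action
of $\,\Zk$ by affine automorphisms of a torus.
\end{theorem}

Conditions (3) and (4) are required for just one ergodic invariant measure. In
\cite{KS2} it is also assumed that some element is transitive, which we do not use. The
first assertion says that the whole action is smoothly conjugate to an affine action on
a flat manifold, and this is the conclusion reached by the proof in \cite{KS2}.
By a finite cover of $\alpha$ we mean, as in \cite{DX}, a lift of a finite index subgroup
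of $\Zk$ to a finite cover of $\M$. Remark~\ref{cover} shows that in general the
passage to a subgroup cannot be avoided.

The proof in \cite{KS2} first constructs a H\"older metric which the action scales
exactly. This involves the suspension, a measurable invariant conformal structure and
its regularity, and the transitivity and closing properties of singular elements. The
splitting and the metric are then shown to be smooth using the $C^r$ Section Theorem,
non-stationary linearization, Journ\'e's lemma, and smooth Liv\v sic theory. The
algebraic model is supplied by the classification theorem of Benoist and Labourie
\cite{BL}. Damjanovi\'c and Xu \cite{DX} proved a stronger theorem, without
assumption (2), which we do not recover. They establish a H\"older amenable reduction
of the derivative cocycle, and then also use the $C^r$ Section Theorem and
non-stationary linearization to build a smooth invariant connection.

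None of these tools is used below. Besides basic analysis, we need only Birkhoff's
ergodic theorem, three classical facts about a single Anosov diffeomorphism, and the
theorems of Frobenius and Bieberbach. In place of the metric we use the following
estimate, which has a short direct proof. For actions with a transitive element it
also follows from \cite[Theorem 1.2]{KS2}.

\begin{theorem}\label{rates}
Suppose that $\alpha$ satisfies conditions (1), (2), and (3) of Theorem~\ref{main}. Let
$E$ be a coarse Lyapunov distribution and let $\chi$ be its Lyapunov functional. Then for
every $a\in\Zk$ there is a constant $C_a$ such that
\begin{equation}\label{rate eq}
C_a^{-1}e^{n\chi(a)}\|v\|\le\|Da^n(v)\|\le C_a\,e^{n\chi(a)}\|v\|
\quad\text{for all } v\in E,\ n\in\Z .
\end{equation}
\end{theorem}

Given this estimate, the absence of resonances yields a continuous invariant
connection. We show that it is flat without knowing that it is differentiable, and obtain
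a $C^2$ conjugacy to an affine action. Smoothness is proved last, on the torus, where
the relevant equation has constant coefficients.

Several of the ideas have appeared before. Feres \cite{F} obtained a unique continuous
invariant connection for $\frac12$-pinched Anosov diffeomorphisms, and linearized them when this
connection is at least $C^2$. The closest precedent for our approach is the recent work
of Lee and Maldonado \cite{LM} on volume preserving Anosov actions of higher rank
lattices. They also pass from a continuous invariant connection to a flat one and to a
developing map, and the argument for the vanishing of blocks of parallel transport in
Lemma~\ref{transport} appears in their paper. They rely on cocycle superrigidity to
find the connection, and on arguments from global rigidity on nilmanifolds to get $\Ci$ regularity.
Our proof of Theorem~\ref{rates} combines Hopf's argument with the closing argument of
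Liv\v sic \cite{L}. The use of TNS to shrink quadrilaterals is in the spirit of \cite{KNT}.
Differentiating a series along contracted directions and concluding by Fourier analysis
is a familiar method; compare \cite{LMM,FKS}.

Section~\ref{preliminaries} fixes the notation and states the results that we quote.
Theorem~\ref{rates} is proved in Section~\ref{proof rates}, and Theorem~\ref{main} in
Sections~\ref{connection}--\ref{smooth}.

\section{Preliminaries}\label{preliminaries}

We fix a smooth Riemannian metric on $\M$. An element $a\in\Zk$ is identified with the
diffeomorphism by which it acts, so that $na$ and $a^n$ mean the same thing. Curves are
piecewise $C^1$.

\subsection{Anosov diffeomorphisms}

A diffeomorphism $a$ is \emph{Anosov} if $T\M$ is the direct sum of continuous invariant
distributions $E^s_a$ and $E^u_a$ which are uniformly exponentially contracted by the
forward and by the backward iterates of $a$, respectively. The following facts do not
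require transitivity \cite[Sections 6.4 and 19.1]{KH}.

\begin{itemize}
\item[(A1)] The distributions $E^s_a$ and $E^u_a$ are H\"older continuous.
\item[(A2)] They are tangent to foliations $W^s_a$ and $W^u_a$ with $C^1$ leaves, and
$W^s_a(x)$ meets $W^u_a(y)$ whenever $x$ and $y$ are sufficiently close.
\item[(A3)] (Closing lemma.) There are $\e,C>0$ and $0<\theta<1$ such that, if
$n\ge1$ and $\dist(x,a^nx)<\e$, then some point $y=a^ny$ satisfies
$\dist(a^sx,a^sy)\le C\theta^{\min\{s,\,n-s\}}$ for $0\le s\le n$.
\end{itemize}

\subsection{Coarse Lyapunov distributions}

Assume condition (1). The \emph{coarse Lyapunov distributions} are the minimal nonzero
intersections of stable distributions of elements of the action. Their basic properties
are known \cite{KaSp}. We include a proof to show that transitivity plays no role.

\begin{lemma}\label{splitting}
The coarse Lyapunov distributions form a H\"older continuous invariant splitting
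$T\M=E^1\oplus\dots\oplus E^m$. Every $a\ne0$ either contracts or expands each $E^i$. If
$i\neq j$, then some element contracts $E^i$ and expands $E^j$.
\end{lemma}

\begin{proof}
For $a\ne0$ let $p_a$ be the projection onto $E^s_a$ along $E^u_a=E^s_{-a}$. It commutes
with $Db$ for every $b\in\Zk$. Being bounded, it therefore preserves $E^s_b$ and $E^u_b$,
and so commutes with $p_b$, for $b\ne 0$. Thus a product of such projections is a H\"older invariant field
of projections, and its rank is constant since $\M$ is connected. Starting from $T\M$,
replace a summand by its images under $p_a$ and $p_{-a}$ whenever both are nonzero. The
process stops by dimension, and the resulting splitting has the stated properties.
\end{proof}

We denote by $\pi_i:T\M\to E^i$ the projections of this splitting.

\subsection{Uniform quasiconformality and Lyapunov functionals}

Let
$$
c_i(a,x)=\frac1{\dim E^i}\,\log\big|\det (Da|_{E^i(x)})\big| .
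$$
This function is H\"older in $x$ and satisfies $c_i(a+b,x)=c_i(a,bx)+c_i(b,x)$.
\emph{Uniform quasiconformality} on $E^i$ means that the ratio of the largest and
smallest singular values of $Da|_{E^i(x)}$ is bounded independently of $a$ and $x$.
Equivalently, for some constant $Q$,
\begin{equation}\label{qc}
Q^{-1}e^{c_i(a,x)}\|v\|\le\|Da(v)\|\le Q\,e^{c_i(a,x)}\|v\|
\quad\text{for all } a\in\Zk,\ v\in E^i(x).
\end{equation}

Fix the ergodic invariant probability measure $\mu$ to which (3) and (4) refer, and put
$\chi_i(a)=\int c_i(a,x)\,d\mu$. This is additive in $a$, so it extends to a linear functional
on $\R^k$. The Birkhoff limit of $c_i(na,x)/n$ is invariant under the action, and hence
equals $\chi_i(a)$ almost everywhere. By \eqref{qc} it is the Lyapunov exponent of $a$ on all
nonzero vectors in $E^i(x)$. Thus $\chi_1,\dots,\chi_m$ are the \emph{Lyapunov
functionals} of $\alpha$. An element $a\ne0$ contracts $E^i$ if $\chi_i(a)<0$, and otherwise
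$\chi_i(a)>0$ and $a$ expands $E^i$.

\begin{lemma}\label{choice}
Assume (1), (2), and (3).
\begin{itemize}
\item[(a)] The functionals $\chi_i$ are pairwise linearly independent, and any two
distributions $E^i$, $E^j$ are contracted by a common element.
\item[(b)] If (4) also holds, then for any $i,j,l$ there is $a\in\Zk$ with
$\chi_j(a)<0$ and $\chi_i(a)\le\chi_l(a)$, where the last inequality is strict if $i\ne l$.
\end{itemize}
\end{lemma}

\begin{proof}
The functionals are nonzero. Lemma~\ref{splitting} excludes positive proportionality and
(3) excludes negative proportionality. Two independent functionals are both negative on
a nonempty open cone, and hence at an integer point. This gives (a). For (b) with
$i\ne l$, apply the same remark to $\chi_j$ and $\chi_i-\chi_l$. For $i=l$, any $a$
contracting $E^j$ will do.
\end{proof}

\subsection{Facts from calculus and geometry}

We quote two classical theorems.

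\smallskip\noindent
\emph{Frobenius Theorem} \cite[Chapter VI]{H}. If a $C^1$ distribution of codimension $q$
contains the brackets of its $C^1$ sections, then locally it is the kernel of the
derivative of a $C^1$ submersion to $\R^q$.

\smallskip\noindent
\emph{Bieberbach Theorem} \cite[Section 3.2]{W}. In a discrete cocompact group of
isometries of a Euclidean space, the translations form a lattice and have finite index.

\smallskip
We also need a differentiability criterion. Its proof is a comparison argument of the kind
that is standard for viscosity solutions.

\begin{lemma}\label{C1}
Let $f$ be a continuous function and $\omega$ a continuous $1$-form on an open set
$U\subset\R^d$. Suppose that through every $z\in U$ there pass $C^1$ curves $\gamma$, with
$\gamma(0)=z$, whose velocities $\gamma'(0)$ span $\R^d$ and which satisfy
$(f\circ\gamma)'(0)=\omega_z(\gamma'(0))$. Then $f$ is $C^1$ and $df=\omega$.
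\end{lemma}

\begin{proof}
Fix $x\in U$. After subtracting an affine function we may assume that $f(x)=0$ and
$\omega_x=0$. Given $\e>0$, take a closed ball $D\subset U$ centered at $x$ on which
$|\omega|<\e$. Let $\psi(z)=\e|z-x|+L|z-x|^2$, with $L>0$ so large that $\psi>|f|$ on
$\partial D$. If $f-\psi$ had a positive maximum on $D$, it would be attained at an
interior point $z\ne x$. Differentiating along the given curves would yield
$\omega_z=d\psi_z$, which is impossible since $|d\psi_z|\ge\e$. Hence $f\le\psi$ on $D$, and
likewise $-f\le\psi$. As $\e$ is arbitrary, $df_x=0$.
\end{proof}

\section{Proofs}

\subsection{Outline of the proof}

In Section~\ref{proof rates} we show that the growth rate of the Jacobian on $E^i$ is the
same at all points, and deduce Theorem~\ref{rates} from the closing lemma.
In Section~\ref{connection} we construct a continuous invariant connection and study its
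parallel transport by shrinking curves with the action.
In Section~\ref{flat} we show that the splitting is parallel and the connection is flat.
In Section~\ref{torus} we integrate the parallel vector fields to a $C^2$ covering of
$\M$ by a torus, and in Section~\ref{smooth} we prove that this covering is $\Ci$.
Condition (4) enters only through Lemma~\ref{choice}(b).

\subsection{Proof of Theorem \ref{rates}}\label{proof rates}

Let $E=E^i$, $\chi=\chi_i$, and $c=c_i$. For $a\in\Zk$ and $x\in\M$ put
$$
\ell(a,x)=\limsup_{n\to\infty}\,\frac1n\,c(na,x)
=\limsup_{n\to\infty}\,\frac1n\sum_{s=0}^{n-1}c(a,a^sx).
$$
We first show that
\begin{equation}\label{everywhere}
\ell(a,x)=\chi(a)\quad\text{for \emph{all} $x\in\M$ whenever $\chi(a)<0$.}
\end{equation}

Since $c(a,\cdot)$ is bounded, $\ell(pa,x)=p\,\ell(a,x)$ for positive integers $p$. If
$\chi(a)<\chi(b)$, then $a-b$ contracts $E$, so that
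$$
c(na,x)-c(nb,x)=c(n(a-b),b^nx)\le0\quad\text{for large }n,
$$
and $\ell(a,x)\le\ell(b,x)$. Now let $\chi(a)$ and $\chi(b)$ be negative. For positive
integers $p,q$ with $q/p<\chi(a)/\chi(b)$ we have $\chi(pa)<\chi(qb)$, and hence
$p\,\ell(a,x)\le q\,\ell(b,x)$. Letting $q/p$ increase to $\chi(a)/\chi(b)$ we get
$\ell(a,x)/\chi(a)\ge\ell(b,x)/\chi(b)$. By symmetry, the ratio
$$
\lambda(x)=\ell(a,x)/\chi(a)
$$
is the same for all $a$ with $\chi(a)<0$. For each such $a$, the function $\lambda$ is
constant on curves tangent to $E^s_a$, because their lengths tend to zero under iteration
and $c(a,\cdot)$ is uniformly continuous.

By Lemma~\ref{choice}(a) there is $w\in\ker\chi$ with $\chi_j(w)\ne0$ for all $j\ne i$.
Perturbing $w$ and $-w$ to rational points of the half-space $\{\chi<0\}$ and clearing
denominators, we find $b,b'\in\Zk$ such that
$$
\chi(b)<0,\qquad \chi(b')<0,\qquad \chi_j(b)\,\chi_j(b')<0\ \text{ for all } j\ne i .
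$$
Then $E^u_b\subset E^s_{b'}$, so $\lambda$ is constant on the leaves of both $W^s_b$ and
$W^u_b$. By (A2) it is locally constant, and hence constant. Since $\ell(a,x)=\chi(a)$ for
$\mu$-almost every $x$, this constant is $1$, which proves \eqref{everywhere}.

Fix $a$ with $\chi(a)<0$. By \eqref{everywhere}, the H\"older function
$\phi=c(a,\cdot)-\chi(a)$ has zero sum over each periodic orbit of $a$. By (A3) there is
$C_1$ such that $|\sum_{s=0}^{n-1}\phi(a^sx)|\le C_1$ whenever $\dist(x,a^nx)<\e$.
Partition $\M$ into $N$ sets of diameter less than $\e$. Given any finite orbit
segment, go from its first point to its last visit to the set containing that point, make
one more step, and repeat. No set is used twice, so the segment splits into at most $N$
almost closed pieces and at most $N$ single steps. Therefore
$$
|c(na,x)-n\chi(a)|\le N(C_1+\max|\phi|)\quad\text{for all } x\in\M,\ n\ge0 .
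$$
The same bound holds for $n<0$ since $c(-na,x)=-c(na,a^{-n}x)$. Now \eqref{qc} gives
\eqref{rate eq} for $a$ and $-a$, and thus for every element. \qed

\subsection{An invariant connection and its parallel transport}\label{connection}

From now on we assume (1)--(4). Let $\nabla^0$ be the Levi-Civita connection, and let $\B$ be the
Banach space of continuous fields of bilinear maps $T_x\M\times T_x\M\to T_x\M$. By a
\emph{continuous connection} we mean $\nabla=\nabla^0-B$ with $B\in\B$. It is invariant
under $a$ if and only if
\begin{equation}\label{cohom}
a^*B-B=S_a,
\end{equation}
where $(a^*B)(u,v)=Da^{-1}B(Da\,u,Da\,v)$ and $S_a=a^*\nabla^0-\nabla^0$. Note that $S_a$ is a
$\Ci$ tensor field.

\begin{proposition}\label{nabla}
The action preserves a continuous torsion-free connection $\nabla=\nabla^0-B$.
\end{proposition}

\begin{proof}
The space $\B$ is the direct sum of the closed invariant subspaces
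$\B^l_{ij}=\{\pi_lB(\pi_i\,\cdot\,,\pi_j\,\cdot\,):B\in\B\}$. By Theorem~\ref{rates}, the norm of
$(a^*)^n$ on $\B^l_{ij}$ is $O(e^{n(\chi_i+\chi_j-\chi_l)(a)})$ for $n\in\Z$. By
Lemma~\ref{choice}(b) all the functionals $\chi_i+\chi_j-\chi_l$ are nonzero, so we can take
$a\in\Zk$ at which none of them vanishes. On each summand either $a^*$ or its inverse has
spectral radius less than one, and hence $a^*-\Id$ is invertible on $\B$. By \eqref{cohom},
$a$ preserves a unique continuous connection $\nabla$. For any $b\in\Zk$ the connection
$b^*\nabla$ is also $a$-invariant, so it equals $\nabla$. The torsion of $\nabla$ is an element
of $\B$ fixed by $a^*$, so it is zero.
\end{proof}

In a smooth chart, $\nabla_uY=\partial_uY+\Gamma(u)Y$, where $\Gamma$ is a continuous
matrix-valued $1$-form. The parallel transport $P_\gamma$ along a curve $\gamma$ is defined by
the linear equation $Y'=-\Gamma(\gamma')Y$. By Gronwall's inequality and compactness,
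$\|P_\gamma\|\le2$ for all sufficiently short curves, and $\|P_\gamma-\Id\|\to0$ as the length of a
closed curve $\gamma$ tends to zero. Invariance of $\nabla$ gives
\begin{equation}\label{equivariance}
P_\gamma=Da^{-n}\circ P_{a^n\gamma}\circ Da^n\quad\text{for all } a\in\Zk,\ n\in\Z .
\end{equation}

\begin{lemma}\label{transport}
There is a constant $K$ such that the following hold.
\begin{itemize}
\item[(a)] If $\gamma$ is tangent to some $E^j$, then $P_\gamma$ preserves the splitting and
$\|P_\gamma^{\pm1}\|\le K$.
\item[(b)] If $\gamma$ is a closed concatenation of curves each of which is tangent to $E^i$ or to
$E^j$, then $P_\gamma=\Id$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For each triple $i,j,l$ fix an element $a$ given by Lemma~\ref{choice}(b). The length of
$a^n\gamma$ tends to zero, so \eqref{equivariance} and Theorem~\ref{rates} give
$$
\|\pi_lP_\gamma\pi_i\|\le C\,e^{n(\chi_i(a)-\chi_l(a))}\quad\text{for all large } n,
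$$
with $C$ independent of $\gamma$ and $n$. Hence this block vanishes if $l\ne i$ and has norm at
most $C$ if $l=i$. The bound for $P_\gamma^{-1}$ follows by reversing $\gamma$.

(b) Take $a$ which contracts both $E^i$ and $E^j$. By (a), the maps $P_{a^n\gamma}$ preserve
each $E^l$. By \eqref{equivariance} and Theorem~\ref{rates},
$$
\|(P_\gamma-\Id)|_{E^l}\|\le C_a^2\,\|P_{a^n\gamma}-\Id\|\longrightarrow0
\quad\text{as } n\to\infty. \qedhere
$$
\end{proof}

\subsection{Flatness of the connection}\label{flat}

\begin{proposition}\label{parallel}
The projections $\pi_i$ are $C^1$ and parallel. Any tangent vector extends to a $C^1$ parallel
vector field on a neighborhood of its base point.
\end{proposition}

\begin{proof}
We regard $\pi_i$ as a matrix-valued function in a smooth chart. By Peano's existence theorem,
every vector in every $E^j$ is the velocity at time $0$ of a $C^1$ curve $\gamma$ tangent to $E^j$. If
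$P_t$ is the transport along $\gamma$ from time $0$ to time $t$, then
$\pi_i(\gamma(t))=P_t\,\pi_i(\gamma(0))P_t^{-1}$ by Lemma~\ref{transport}(a). Hence
$$
(\pi_i\circ\gamma)'(0)=\pi_i\,\Gamma(\gamma'(0))-\Gamma(\gamma'(0))\,\pi_i .
$$
Lemma~\ref{C1}, applied to the matrix entries, shows that $\pi_i$ is $C^1$ and that
$d\pi_i=\pi_i\Gamma-\Gamma\pi_i$. This says that $\nabla\pi_i=0$.

Since $[X,Y]=\nabla_XY-\nabla_YX$, each $C^1$ distribution $\ker\pi_i$ contains the brackets of
its sections. By the Frobenius Theorem, near a given point it is the kernel of the derivative of a $C^1$
submersion to $\R^{\dim E^i}$. Together, these $m$ submersions give $C^1$ coordinates
$t=(t_1,\dots,t_d)$, ranging over a cube centered at the given point $t=0$, in which every
coordinate line is tangent to one of the $E^i$. By Lemma~\ref{transport}(b), the transport around
every coordinate rectangle is trivial.

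Given a vector at $0$, let $Y(t)$ be its transport to $t$ along the path which changes the coordinates
one at a time. The field $Y$ is continuous, by continuous dependence for linear differential
equations. Interchanging two consecutive steps alters the path by a coordinate rectangle, so the
order of the steps is irrelevant. Taking the $p$-th step last, we see that the components of $Y$ in a
smooth chart satisfy $\partial Y/\partial t_p=-\Gamma(\partial/\partial t_p)Y$. These partial
derivatives are continuous, so $Y$ is $C^1$ and $\nabla Y=0$.
\end{proof}

\subsection{A $C^2$ conjugacy to a toral action}\label{torus}

We lift the metric, the splitting, and $\nabla$ to the universal cover $\tilde\M$ and fix
$x_0\in\tilde\M$. By Proposition~\ref{parallel} and simple connectivity, there is a global $C^1$
parallel frame $X_1,\dots,X_d$ on $\tilde\M$ such that each $X_p$ is tangent to one of the $E^i$. As
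$\nabla$ is torsion-free, $[X_p,X_q]=0$, and so the dual coframe is closed. Integrating it we obtain a
$C^2$ local diffeomorphism
$$
\Phi:\tilde\M\to\R^d\quad\text{with}\quad\Phi(x_0)=0,\quad D\Phi(X_p)=e_p,
$$
where $e_1,\dots,e_d$ is the standard basis.

By Lemma~\ref{transport}(a), the length of any parallel field changes by a factor of at most $K$ along
a trajectory of $X_p$. In particular each trajectory has bounded speed, so $X_p$ is complete. Its flow
covers the translations along $e_p$ under $\Phi$, and hence preserves every $X_q$. Thus the flows
commute and define an action of $\R^d$ on $\tilde\M$ with $\Phi(t\cdot x)=\Phi(x)+t$. The orbits of this
action are open, so there is only one. It follows that $H(t)=t\cdot x_0$ is the inverse of $\Phi$, and
$H:\R^d\to\tilde\M$ is a $C^2$ diffeomorphism. Since $H(t)$ is reached from $x_0$ along $d$
trajectories,
\begin{equation}\label{bilip}
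K^{-d}\,\|D_0H(v)\|\le\|D_tH(v)\|\le K^{d}\,\|D_0H(v)\|\quad\text{for all } t,v\in\R^d .
\end{equation}

We identify $\tilde\M$ with $\R^d$ by $H$, so that the parallel fields become the constant ones. Deck
transformations and lifts of elements of $\alpha$ send parallel fields to parallel fields, and hence
they are affine. The deck group $\Pi$ preserves the lifted metric. By \eqref{bilip} its linear parts
form a bounded group, which therefore preserves an inner product. By the Bieberbach Theorem, the
translations in $\Pi$ form a lattice $\Lambda$ of finite index in $\Pi$. Any affine map which normalizes
$\Pi$ also normalizes $\Lambda$, and so descends to $\T^d=\R^d/\Lambda$.

Thus $H$ induces a finite regular $C^2$ covering $h:\T^d\to\M$ with affine deck group $\Pi/\Lambda$, and
for each $a\in\Zk$ there is an affine automorphism $\bar a$ of $\T^d$ with $h\circ\bar a=a\circ h$.

\subsection{Smoothness of the conjugacy}\label{smooth}

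We have $\R^d=V^1\oplus\dots\oplus V^m$, where $V^i$ is spanned by some of the vectors $e_p$ and
$Dh(V^i)=E^i$. Let $\bar\pi_i$ be the corresponding projections. The linear part $A$ of $\bar a$ preserves
each $V^i$, and by Theorem~\ref{rates} and \eqref{bilip},
\begin{equation}\label{linear rates}
\|A^n|_{V^i}\|=O(e^{n\chi_i(a)})\quad\text{for } n\in\Z .
\end{equation}
Let $\bar B=h^*B$ and $\bar S_a=h^*S_a$. These are continuous functions on $\T^d$ with values in
bilinear maps on $\R^d$. For instance,
\begin{equation}\label{pullback}
\bar S_a(t)(u,v)=(D_th)^{-1}\,S_a(h(t))\,(D_th\,u,\,D_th\,v).
\end{equation}
Equation \eqref{cohom} becomes
\begin{equation}\label{cohom torus}
\bar B(t)(u,v)=A^{-1}\bar B(\bar a\,t)(Au,Av)-\bar S_a(t)(u,v).
\end{equation}
Constant fields are parallel for $\nabla=\nabla^0-B$. In a smooth chart on $\M$, where $\nabla^0$ has
the smooth connection form $\Gamma^0$, this means that
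\begin{equation}\label{second}
\partial_u\partial_vh=Dh\,\bar B(u,v)-\Gamma^0_{h}(\partial_uh)\,\partial_vh
\quad\text{for all } u,v\in\R^d .
\end{equation}

Fix $j$. We say that a map defined on an open subset of $\T^d$ is of class $C^r_j$ if its derivatives of
order at most $r$ in the directions of $V^j$ exist and are continuous on this subset. This class is
preserved by composition with smooth maps, in particular by products and by inversion of matrices.

\begin{lemma}\label{bootstrap}
In smooth charts on $\M$, the derivative $Dh$ is of class $C^r_j$ for every $r$.
\end{lemma}

\begin{proof}
The case $r=0$ is clear. Suppose that $Dh$ is $C^r_j$. Then so is $h$, and by \eqref{pullback} so is
$\bar S_a$ for every $a$. Given $i$ and $l$, take $a$ as in Lemma~\ref{choice}(b). For fixed $u\in V^j$
and $v\in V^i$, \eqref{linear rates} gives
$$
\|A^{-n}\bar\pi_l\|\cdot\|A^nu\|\cdot\|A^nv\|=O(e^{n\chi_j(a)})\quad\text{for } n\ge0,
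$$
and $\chi_j(a)<0$. Iterating \eqref{cohom torus} we therefore obtain
$$
\bar\pi_l\,\bar B(t)(u,v)=-\sum_{n=0}^\infty A^{-n}\,\bar\pi_l\,\bar S_a(\bar a^n t)(A^nu,A^nv).
$$
Differentiating the $n$-th term along $w\in V^j$ replaces $\bar S_a$ by its derivative along
$A^nw\in V^j$, and the vectors $A^nw$ are bounded. Hence the series converges uniformly together with
its derivatives of order at most $r$ along $V^j$. As $i$ and $l$ are arbitrary, $\bar B(u,v)$ is $C^r_j$ for all
$u\in V^j$ and $v\in\R^d$. By \eqref{second}, $\partial_u(Dh)$ is $C^r_j$ for all $u\in V^j$, that is, $Dh$
is $C^{r+1}_j$.
\end{proof}

Let $f$ be a smooth function on $\M$ and let $F=f\circ h$. Lemma~\ref{bootstrap} holds for every $j$, so
$\partial_{e_p}^{\,r}F$ exists and is continuous on $\T^d$ for all $p$ and $r$. Integration by parts shows
that $|\xi_p|^r\,|\hat F(\xi)|$ is bounded as $\xi$ ranges over the lattice dual to $\Lambda$. Thus the Fourier
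coefficients of $F$ decay faster than any power of $|\xi|$, and $F$ is $\Ci$. Hence $h$ is $\Ci$, and
since $Dh$ is invertible it is a $\Ci$ covering.

Finally, let $\bar a_1,\dots,\bar a_k$ be affine lifts to $\T^d$ of the generators $a_1,\dots,a_k$ of $\Zk$,
and let $N=|\Pi/\Lambda|\,!$. Conjugation by $\bar a_p$ permutes the $|\Pi/\Lambda|$ lifts of $a_q$, so
$\bar a_p^N$ commutes with $\bar a_q$. Therefore $\bar a_1^N,\dots,\bar a_k^N$ generate an affine action of
$\Zk$ on $\T^d$ which covers the restriction of $\alpha$ to $N\Zk$. Theorem~\ref{main} is proved. \qed

\begin{remark}\label{cover}
If $\alpha$ has a fixed point, then the lifts which fix a chosen preimage of it commute, and one can take
$N=1$. In general the whole group need not lift to an action on a torus. Let $L_1,L_2\in SL(3,\Z)$ be
congruent to the identity mod $2$ and represent independent units of a totally real cubic field. Take
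$w\in\T^3$ of order two and $s\in\T^3$ with $L_1s-s=w$. On $(\T^3)^3$ put
\begin{gather*}
\iota(x,y,z)=(x+w,-y,-z),\\
a(x,y,z)=(L_1x,L_1z,L_1y),\qquad b(x,y,z)=(L_2x+s,L_2y,-L_2z).
\end{gather*}
The free involution $\iota$ commutes with $a$ and $b$, and $ab=\iota\,ba$. So $a$ and $b$ generate a
$\Z^2$ action on $\T^9/\iota$. Its nonzero elements are transitive Anosov diffeomorphisms, and it is
conformal on three coarse Lyapunov distributions whose functionals have sum zero and are pairwise
independent. Thus (1)--(4) hold. However, the linear parts of any lifts of $a$ and $b$ to $\R^9$ have commutator
$D\iota\ne\Id$, while the deck group of a torus covering $\T^9/\iota$ consists of translations. Hence no
lifts of $a$ and $b$ to such a torus commute.
\end{remark}

\end{document}
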